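\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\hbar}
\newcommand{\p}{\mathsf p}
\newcommand{\one}{\mathbf 1}
\newcommand{\wP}{\widehat P}
\newcommand{\wQ}{\widehat Q}
\newcommand{\bd}{\partial X_c}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The classical limit of cut quantum observables]{The classical limit of cut quantum observables: splitting of coherent states and quantum ergodicity}
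\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Pi$ be a spectral projector quantizing a compact domain $X_c$ in a cotangent bundle. We find the classical limit of the dynamics generated by $\Pi\wQ\Pi$ when the Hamilton flow of $Q$ crosses $\bd$. The limit is a random motion. On reaching the boundary, a trajectory jumps along the null foliation to an entry point of the same energy, with probabilities given by an explicit product. The leaves need not be closed. We prove an Egorov theorem for this process wherever different branches do not recombine, and we show that in dimension at least two they generically do not. For Zoll-type domains we treat individual coherent states, and so prove the splitting observed numerically by Hern\'andez-Due\~nas and Uribe and compute its weights. As an application, on a negatively curved manifold the eigenfunctions of $\Pi V\Pi$ are quantum ergodic for a generic function $V$.
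\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed manifold of dimension $n$, or $\R^n$. Let $\wP$ be a self-adjoint elliptic semiclassical pseudodifferential operator on $M$ whose principal symbol $P$ tends to $+\infty$ at infinity and has $0$ as a regular value. The main examples are $\h^2\Delta-1$ on a closed manifold and the shifted harmonic oscillator. The range of $\Pi=\one_{(-\infty,0]}(\wP)$ is the quantum counterpart of the compact domain $X_c=\{P\le0\}\subset T^*M$. Given a second self-adjoint pseudodifferential operator $\wQ$, with principal symbol $Q$, put
\[
H=\Pi\wQ\Pi,\qquad U(t)=e^{-itH/\h}\,\Pi .
\]
Which classical motion corresponds to $U(t)$? The cut is invisible as long as a trajectory of the Hamilton flow $\Phi^Q$ stays in the interior of $X_c$. The problem is to say what happens when it reaches the boundary, since the quantum state cannot follow it outside.

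The distribution of the eigenvalues of $H$ is the subject of the Szeg\H o limit theorem and its refinements \cite{Gui,LS,GO}. Much less is known about the dynamics. Hern\'andez-Due\~nas and Uribe \cite{HU} built a symbol calculus for $H$ when $X_c$ is of Zoll type, so that the flow $\Phi^P$ is periodic on $\bd$. They described $U(t)$ and proved an Egorov theorem when $\{P,Q\}$ vanishes to second order on $\bd$, in which case no trajectory crosses the boundary. For a flow that does cross, they discovered numerically that a coherent state breaks at once into two. The operator $H$ is also the generator of quantum Zeno dynamics. When $X_c$ is a disc and $Q$ is linear, simulations by Raimond et al.\ \cite{R} show the state reappearing on the other side of the disc. Cunden, Facchi and Ligab\`o \cite{CFL} gave a formal argument for this jump and proved convergence of the Weyl symbol of $H$; see also \cite{CLS}.

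We show that the classical limit is a Markov process, and we compute its law. No periodicity is required, and a single collision may produce infinitely many pieces. Write $\Xi_P,\Xi_Q$ for the Hamilton fields, and call the orbits of $\Phi^P$ on $\bd$ \emph{leaves}. Since $\Xi_QP=-\Xi_PQ$, the flow of $Q$ enters $X_c$ through $\Gamma_+$ and exits through $\Gamma_-$, where
\[
\Gamma_\pm=\{x\in\bd:\ \pm\,\Xi_PQ(x)>0\}.
\]
For almost every $x\in\Gamma_-$, the function $f_x(s)=Q(\Phi^P_sx)-Q(x)$ has a doubly infinite sequence of simple zeros
\begin{equation}\label{zeros}
\cdots<\alpha_{-1}<\beta_{-1}<\alpha_0=0<\beta_0<\alpha_1<\beta_1<\cdots .
\end{equation}
The points $\Phi^P_{\beta_j}x$ are the entry points that have the same leaf and the same energy as $x$. Set
\begin{equation}\label{law}
\p_j(x)=\lim_{N\to\infty}\ \prod_{0<|k|\le N}\Big(1-\frac{\beta_j}{\alpha_k}\Big)\prod_{|k|\le N,\ k\ne j}\Big(1-\frac{\beta_j}{\beta_k}\Big)^{-1}.
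\end{equation}
We shall see that these numbers are positive and have sum one.

A \emph{broken trajectory} follows $\Phi^Q$ until it reaches an exit point $x$, jumps instantly to one of the points $\Phi^P_{\beta_j}x$, and continues in the same way. The jump has probability $\p_j(x)$. On a closed leaf, indices that give the same point count as one jump and their probabilities are added. The probability $\p(\gamma)$ of a broken trajectory $\gamma$ is the product of the probabilities of its finitely many jumps. Summing over the broken trajectories of duration $t$ that start at $z$, we obtain a Markov semigroup
\begin{equation}\label{semigroup}
T_ta(z)=\sum_\gamma\p(\gamma)\,a(\gamma(t)).
\end{equation}

The closest rigorous work is of two kinds. First, a self-adjoint Toeplitz operator on the circle is the model for one closed leaf. Its spectral representation was found by Rosenblum \cite{Ro}, and its generalized eigenfunctions and scattering theory were developed by Sobolev and Yafaev \cite{SY1,SY2}. The function $m$ of \S\ref{sec:model} is the analogue on the line of a function used there. Second, Jakobson, Safarov and Strohmaier \cite{JSS} studied the probabilistic dynamics and quantum ergodicity of ray-splitting billiards. In their setting the splitting is local and has a parametrix made of Fourier integral operators. As in their work, one must distinguish branches that meet again, since these can interfere.

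Our proof uses no parametrix. We describe the loss and gain of mass at the boundary by a semiclassical measure, in the spirit of \cite{GL,Mi}. Because $\Pi$ cuts the spectrum of $\wP$ into two half-lines, the Hilbert transform of this measure along the leaves must have the sign of $Q-E$, where $E$ is the energy. This sign condition alone forces \eqref{law}.

\subsection{Main results}

We assume that the cut does not fall inside a cluster of eigenvalues:
\begin{equation}\label{NC}
\lim_{R\to0}\ \limsup_{\h\to0}\ N_\h(R)=0,\qquad\text{where }N_\h(R)=\h^{n-1}\operatorname{rank}\one_{[-R\h,0]}(\wP).
\end{equation}
This holds when the closed leaves have measure zero, and also for the projectors of \cite{HU}; see Remark (1) below. The parameter $\h$ may be restricted to a sequence.

Let $\widehat a$ be a quantization of $a$ that is self-adjoint for real $a$. Let $\psi_z$ be the normalized Gaussian coherent state centered at $z\in T^*M$, defined on a manifold by means of finitely many charts and cutoffs. Let $Z_t$ be the set of $z\in X_c$ such that distinct broken trajectories of duration $t$ from $z$ have distinct endpoints. We call $Q$ \emph{non-recombining} if $Z_t$ has full measure in $X_c$ for every $t>0$.

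\begin{theorem}\label{Egorov}
Assume \eqref{NC}. For every $\wQ$, every $t>0$ and every $a\in C_c^\infty(T^*M)$,
\begin{equation}\label{L1}
\lim_{\h\to0}\int_{Z_t}\big|\langle\widehat a\,U(t)\psi_z,U(t)\psi_z\rangle-T_ta(z)\big|\,dz=0 .
\end{equation}
If $Q$ is non-recombining, then for all $a,b\in C_c^\infty(T^*M)$,
\begin{equation}\label{trace}
\lim_{\h\to0}\,(2\pi\h)^n\tr\big(U(t)^*\,\widehat a\,U(t)\,\widehat b\,\big)=\int_{X_c}b\;T_ta\,dz .
\end{equation}
\end{theorem}

\begin{theorem}\label{Generic}
Let $n\ge2$.
\begin{enumerate}
\item For every $P$, the non-recombining $Q$ form a residual subset of $C^\infty(X_c;\R)$.
\item Let $M$ be a closed Riemannian manifold without conjugate points and $P(y,\eta)=|\eta|^2-1$. The functions $V$ for which $Q(y,\eta)=V(y)$ is non-recombining form a residual subset of $C^\infty(M;\R)$.
\end{enumerate}
\end{theorem}

We say that $\wP$ is \emph{of Zoll type} if all orbits of $\Phi^P$ near $\bd$ have minimal period $2\pi$, and the spectrum of $\wP$ in a fixed neighborhood of $0$ lies in $\h(\Z+\frac12)$. In this case no average over $z$ is needed.

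\begin{theorem}\label{Zoll}
Let $\wP$ be of Zoll type, let $z$ be an interior point of $X_c$, and let $t>0$. Suppose that there are finitely many broken trajectories from $z$ up to time $t$, that they end in the interior, and that $Q-Q(z)$ has only simple zeros on each leaf they meet. Let $\psi_\h$ be any unit vectors with semiclassical measure $\delta_z$.

Then every semiclassical measure of $U(t)\psi_\h$ is a probability measure carried by the points $\gamma(t)$. It gives mass $\p(\gamma)$ to each such point that is reached by only one $\gamma$.
\end{theorem}

Finally, chaos on the boundary passes to the eigenfunctions of $H$, even when the flow of $Q$ is integrable. Let $\bar a(E)$ be the mean of $a$ for Liouville measure on $X_c\cap\{Q=E\}$.

\begin{theorem}\label{QE}
Let $n\ge2$, let $\Phi^P$ be ergodic on $\bd$, and let $Q$ be non-recombining. Let $I\subset Q(X_c)$ be an open set of regular values of both $Q|_{X_c}$ and $Q|_{\bd}$. Suppose that the $\Phi^Q$-orbit of almost every point of $X_c\cap Q^{-1}(I)$ meets $\bd$. Let $(\varphi_j)$ be any orthonormal basis of $\Ran\Pi$ with $H\varphi_j=E_j\varphi_j$. Then for compact $J\subset I$ and $a\in C_c^\infty(T^*M)$,
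\[
\lim_{\h\to0}\ \h^n\sum_{E_j\in J}\big|\langle\widehat a\varphi_j,\varphi_j\rangle-\bar a(E_j)\big|^2=0 .
\]
\end{theorem}

\begin{corollary}\label{Negative}
Let $M$ be closed, connected and negatively curved, and let $\Pi=\one_{[0,1]}(\h^2\Delta)$. For $V$ in a residual subset of $C^\infty(M;\R)$, the conclusion of Theorem \ref{QE} holds for $\Pi V\Pi$, with $I$ the set of regular values of $V$ in $V(M)$. Thus most eigenfunctions with eigenvalue near $E\in I$ equidistribute on $\{V(y)=E,\ |\eta|\le1\}$.
\end{corollary}

\medskip\noindent{\bf Remarks:}
\begin{enumerate}
\item Let $L$ be Liouville measure on $\bd$. If the closed leaves are $L$-null, then $N_\h(R)\to(2\pi)^{-n}L(\bd)R$ by the two-term Weyl law \cite{DG,PR,DS}, so \eqref{NC} holds. It also holds for operators of Zoll type. The operators of \cite[\S5.1]{HU} become of Zoll type after subtracting $\h/2$, which does not change $\Pi$.
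\item The law \eqref{law} depends only on the times at which the leaf crosses the energy level. It does not depend on the size of $Q-E$ between crossings, or on subprincipal symbols.
\item A closed leaf with a single entry point of energy $E$ gives a jump of probability one. Theorem \ref{Zoll} therefore proves the picture proposed in \cite{R,CFL}. The example of \cite{HU} is worked out in \S\ref{sec:example}.
\item When branches recombine, we still prove that the state is carried by the broken trajectories (Proposition \ref{general} and Theorem \ref{Zoll}). We do not compute the phases that would determine the mass at a point reached by several of them. For non-periodic boundaries our results concern most centers $z$, in the sense of \eqref{L1}, and not every center.
\end{enumerate}

Section \ref{sec:model} treats a single leaf. Section \ref{sec:classical} constructs the Markov process and proves Theorem \ref{Generic}. Section \ref{sec:boundary} introduces the boundary measure and proves the sign condition. Theorems \ref{Egorov}, \ref{Zoll} and \ref{QE} are proved in Sections \ref{sec:egorov}, \ref{sec:zoll} and \ref{sec:QE}. Section \ref{sec:example} returns to the numerical experiment of \cite{HU}.

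\section{The model case}\label{sec:model}

\subsection{Definitions}

Call a smooth function $f:\R\to\R$ \emph{admissible} if its zeros are simple and unbounded in both directions, and
\begin{equation}\label{balance}
D(S):=\int_0^S\big(\one_{f(s)<0}-\one_{f(-s)<0}\big)\,ds=o(S)\qquad(S\to\infty).
\end{equation}
After a translation we label the zeros as in \eqref{zeros}, with $f<0$ exactly on the intervals $(\alpha_k,\beta_k)$. Put
\begin{equation}\label{m}
m(\zeta)=\frac{\zeta-\beta_0}{\zeta}\prod_{k\ne0}\frac{1-\zeta/\beta_k}{1-\zeta/\alpha_k}
=C\exp\int_{\{f<0\}}\Big(\frac1{s-\zeta}-\frac s{1+s^2}\Big)ds ,
\end{equation}
where $C>0$ and the second formula holds for $\im\zeta>0$. The product converges because the zeros interlace. The integral shows that $0<\arg m<\pi$ in the upper half-plane. Hence $m$ and $-1/m$ are meromorphic Herglotz functions, and $m$ has the sign of $f$ on the real line. A change of origin only multiplies $m$ by a positive constant, so it does not affect the positive numbers
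\[
p(\alpha_k,\beta_j)=\frac1{(\beta_j-\alpha_k)^2\;(-1/m)'(\alpha_k)\;m'(\beta_j)} .
\]
Since $(-1/m)'(0)=1/\beta_0$, the number $p(0,\beta_j)$ is the residue of $\beta_0/(\zeta^2m(\zeta))$ at $\beta_j$. By \eqref{m}, this is the number $\p_j$ of \eqref{law}.

The next lemma is a form of the completeness of Clark's bases \cite{Cl}.

\begin{lemma}\label{stochastic}
If $f$ is admissible, then $\sum_jp(\alpha_k,\beta_j)=1$ for all $k$, and $\sum_kp(\alpha_k,\beta_j)=1$ for all $j$.
\end{lemma}

\begin{proof}
For $Y\ge2$ let $g_Y(s)=s/(s^2+Y^2)-s/(s^2+1)$. Then $g_Y'$ is uniformly bounded and $\int_0^\infty s|g_Y'|\,ds=O(\log Y)$. By \eqref{balance},
\[
\log|m(iY)|=\log C-\int_0^\infty D(s)g_Y'(s)\,ds=o(\log Y).
\]
So neither $m$ nor $-1/m$ has a linear term in its Herglotz representation. Differentiating these representations gives
\[
(-1/m)'(\zeta)=\sum_j\frac1{m'(\beta_j)(\beta_j-\zeta)^2},\qquad
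m'(\zeta)=\sum_k\frac1{(-1/m)'(\alpha_k)(\alpha_k-\zeta)^2}.
\]
Evaluate the first identity at $\alpha_k$ and the second at $\beta_j$.
\end{proof}

\subsection{A sign condition that determines the probabilities}

\begin{lemma}\label{rigidity}
Let $f$ be admissible.
\begin{enumerate}
\item[(a)] Let $r_j\ge0$ and $\sum_{j\in\Z}r_j=1$. Put
\[
F(\zeta)=\sum_j\frac{r_j}{\zeta-\beta_j}-\frac1\zeta .
\]
If $fF\ge0$ almost everywhere on $\R$, then $r_j=\p_j$ for all $j$.
\item[(b)] Let $f$ have period $\ell$ and $2d$ zeros per period. Let $r_j\ge0$ and $\sum_{j=0}^{d-1}r_j=1$. Put
\[
F(\zeta)=\frac\pi\ell\Big(\sum_{j=0}^{d-1}r_j\cot\frac{\pi(\zeta-\beta_j)}\ell-\cot\frac{\pi\zeta}\ell\Big).
\]
If $fF\ge0$ almost everywhere on $\R$, then $r_j=\sum_{k\in\Z}\p_{j+kd}$ for $0\le j<d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $k\ne0$, the function $F$ is analytic at $\alpha_k$ and $f$ changes sign there. Hence $F(\alpha_k)=0$. It follows that $G=\zeta^2Fm$ is entire, and $G\ge0$ on $\R$.

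We have $|F(\zeta)|\le2/|\im\zeta|$, and the Herglotz representation gives $|m(\zeta)|\le C(1+|\zeta|)^2/|\im\zeta|$. On a large circle $|\zeta|=R$ we have $|\zeta^2-R^2|=2R|\im\zeta|$, so $|(\zeta^2-R^2)^2G|\le CR^6$. By the maximum principle, $|G|\le CR^2$ for $|\zeta|\le R/2$. Thus $G$ is a polynomial.

Since $\sum r_j=1$, we have $F(iY)=o(1/Y)$, and so $G(iY)=o(Y^2)$. A nonnegative polynomial of degree at most one is constant. As $G(0)=\beta_0$, we get $F=\beta_0/(\zeta^2m)$. Now take residues.

(b) By Euler's product, $m$ is a constant multiple of
\[
\prod_{k=0}^{d-1}\frac{\sin(\pi(\zeta-\beta_k)/\ell)}{\sin(\pi(\zeta-\alpha_k)/\ell)} .
\]
As before, $F(\alpha_k)=0$ when $\alpha_k\notin\ell\Z$. So $Fm$ is $\ell$-periodic, has only double poles on $\ell\Z$, and tends to zero as $\im\zeta\to\pm\infty$. Such a function is a multiple of $\sin^{-2}(\pi\zeta/\ell)$. Comparing at $0$ gives $Fm=\beta_0\sum_k(\zeta+k\ell)^{-2}$, and we again take residues.
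\end{proof}

For $\ell=2\pi$, the residues in (b) are given by the finite product
\begin{equation}\label{closedlaw}
\sum_{k\in\Z}\p_{j+kd}=\prod_{k=1}^{d-1}\frac{\sin\frac12(\beta_j-\alpha_k)}{\sin\frac12\alpha_k}\ \prod_{0\le k<d,\ k\ne j}\frac{\sin\frac12\beta_k}{\sin\frac12(\beta_j-\beta_k)} .
\end{equation}

\section{The classical counterpart}\label{sec:classical}

\subsection{The Markov process}

We may assume that $Q$ has compact support. Normalize $L$ by $dx=dL\,dP$, and set $\Gamma=\Gamma_+\cup\Gamma_-$ and $d\lambda=|\Xi_PQ|\,dL$. The measure $\lambda$ is the flux of $\Xi_Q$ through $\bd$. By the coarea formula it also equals $\int\lambda_E\,dE$, where $\lambda_E$ is the flux of $\Xi_P$ through $\Gamma\cap\{Q=E\}$.

A \emph{chord} is a segment of a $\Phi^Q$-orbit that runs through the interior of $X_c$ from $\Gamma_+$ to $\Gamma_-$. Let $\iota$ exchange the two ends of each chord. For $x\in\Gamma$ let $\theta x=\Phi^P_sx$, where $s$ is the first positive zero of $f_x$. The possible jumps from $x\in\Gamma_-$ lead to the points $\theta^{2j+1}x$.

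\begin{lemma}\label{regular}
There is a Borel set $\Gamma^0\subset\Gamma$ of full measure such that $\iota$ and $\theta$ are $\lambda$-preserving bijections of $\Gamma^0$, and $f_x$ is admissible for all $x\in\Gamma^0$.
\end{lemma}

\begin{proof}
Let $E$ be a regular value of $Q|_{\bd}$, and put $\Sigma_E=\bd\cap\{Q=E\}$. The leaves that are somewhere tangent to $\Sigma_E$ make up the set of critical values of the map $(s,x)\mapsto\Phi_s^Px$ on $\R\times\Sigma_E$. This set is $L$-null by Sard's theorem. By Birkhoff's theorem, the forward and backward time averages of $\one_{Q<E}$ exist and agree outside an $L$-null set. Both null sets are invariant, so they meet $\Gamma\cap\Sigma_E$ in $\lambda_E$-null sets. Together with Poincar\'e recurrence, this shows that $f_x$ is admissible almost everywhere.

In the same way, the $\Phi^Q$-orbits that meet $\bd\setminus\Gamma$ form a null set in $T^*M$, and almost every point of $\Gamma$ is an end of a chord. The maps $\theta$ and $\iota$ are obtained by following measure-preserving flows from one transversal to another, so they preserve flux. It remains to remove the images of the exceptional set under all words in $\theta^{\pm1}$ and $\iota$.
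\end{proof}

\begin{proposition}\label{process}
For almost every starting point, the random broken trajectory almost surely makes finitely many jumps in each bounded time interval. The process preserves Lebesgue measure on $X_c$, and $T_t$ is a strongly continuous contraction semigroup on $L^2(X_c)$.
\end{proposition}

\begin{proof}
Up to a null set, $X_c$ is the union of the complete orbits contained in its interior and of the chords with ends in $\Gamma^0$. On the first part the process is $\Phi^Q$. On the second, Lebesgue measure is $dt\,d\lambda$. By Lemmas \ref{stochastic} and \ref{regular}, the Markov chain on $\Gamma_+$ that crosses a chord and then jumps preserves the finite measure $\lambda$. The durations of successive chords are positive, so their sum diverges almost surely by recurrence. The process is the suspension of this stationary chain, and the assertions follow.
\end{proof}

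Every broken trajectory has positive probability. Hence, for fixed $t$ and almost every $z$, all broken trajectories of duration $t$ from $z$ end in the interior.

\subsection{Proof of Theorem \ref{Generic}}

A \emph{cycle} is a sequence of $k\ge1$ distinct chords of the same energy, with ends $x_i,x_i'$ taken in either order, together with times $s_i\in\R$ such that $\Phi^P_{s_i}x_i'=x_{i+1}$ and $x_{k+1}=x_1$. Let $\cC(Q)\subset\Gamma$ be the set of initial points $x_1$ of cycles.

At a given energy, consider the graph whose vertices are the leaves and whose directed edges are the chords. Broken trajectories are directed walks in this graph. In a component without cycles, a directed walk is determined by its first and last edges. By Lemma \ref{regular}, $Q$ is therefore non-recombining if $L(\cC(Q))=0$.

\smallskip\noindent\emph{This condition defines a $G_\delta$ set.}
Define $\cC_N(Q)$ by allowing only cycles with the following properties:
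\begin{itemize}
\item $k\le N$, $|s_i|\le N$, and the $2k$ ends are at mutual distance at least $1/N$;
\item each chord has duration $\tau\in[1/N,N]$, and $P\le-t(\tau-t)/N$ at time $t$ along it.
\end{itemize}
Then $\cC(Q)=\bigcup_N\cC_N(Q)$. By compactness, the set $\{(Q,x):x\in\cC_N(Q)\}$ is closed. Hence $L(\cC_N(Q))$ is upper semicontinuous in $Q$, and its zero set is a $G_\delta$. It remains to prove density in the two cases.

\smallskip\noindent\emph{Density in case (1).}
Let $(h_i)$ be dense in $C_c^\infty(\operatorname{int}X_c;\R)$ for the topology of $C^\infty(X_c)$. Put $Q_\omega=Q+\sum\omega_ih_i$, where the $\omega_i$ are independent and uniform on intervals $[-\epsilon_i,\epsilon_i]$. Choose $\epsilon_i>0$ so small that the series converges in $C^\infty$, uniformly in $\omega$, to a sum in a prescribed neighborhood of $0$. By Fubini's theorem it suffices to show that a fixed $x$ belongs to $\cC(Q_\omega)$ with probability zero.

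Suppose that $x$ starts a cycle for the parameter $\omega^0$. For $\omega$ near $\omega^0$, start at $x$ and follow the nearby chords and leaf segments, which are determined by transversality. This leads to a point $G(\omega)$. A cycle through $x$ close to the given one exists only if $G(\omega)=x$.

Near an interior point of the first chord, take Darboux coordinates $(y,\eta)$ in which $Q_{\omega^0}-Q(x)=\eta_1$ and the chord is the $y_1$-axis. Choose $h$ supported there, away from the other chords, and equal to $\phi(y_1)y_2$ near the axis, where $\int\phi\ne0$. This uses $n\ge2$. Adding $\epsilon h$ to the Hamiltonian displaces $\eta_2$ by $\pm\epsilon\int\phi$ along the chord. The rest of the cycle acts by a local diffeomorphism independent of $\epsilon$. So the derivative of $G$ in the direction $h$ is nonzero, and by density $\partial G/\partial\omega_i(\omega^0)\ne0$ for some $i$.

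Near $\omega^0$, the equation $G(\omega)=x$ thus has at most one solution on each segment in the $\omega_i$ direction. Its solutions have probability zero. The pairs consisting of a parameter and a cycle through $x$ form a separable metric space, so countably many such neighborhoods cover them.

\smallskip\noindent\emph{Density in case (2).}
A chord now lies over a single point of $M$, and $\iota$ is reflection in the level hypersurface of $V$. The base points of a cycle must repeat. A shortest repetition gives a \emph{loop}: a geodesic polygon with vertices $y_0,\dots,y_k=y_0$, where $y_0,\dots,y_{k-1}$ are distinct. The polygon is reflected at its intermediate vertices, and its sides are traversed in nonzero, possibly negative, times. By Lemma \ref{regular}, it suffices to arrange that the initial covectors of loops form a null set.

Since $\exp_y$ is a local diffeomorphism, each $y$ is the base of only countably many loops with $k=1$. Their initial covectors lie in a null set independent of $V$.

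For $k\ge2$, repeat the argument of case (1), with $(h_i)$ dense in $C^\infty(M;\R)$ and with $G(\omega)\in M$ the last vertex. Choose $h$ supported near $y_{k-1}$, with $h(y_{k-1})=0$ and $dh(y_{k-1})$ not proportional to $dV_{\omega^0}(y_{k-1})$. This perturbation fixes $y_0,\dots,y_{k-1}$ and rotates the reflecting hyperplane at $y_{k-1}$. The reflected direction therefore moves with nonzero speed. So does $y_k$, because $\exp_{y_{k-1}}$ is a local diffeomorphism. The rest of the argument is unchanged. \qed

\section{The boundary measure}\label{sec:boundary}

We use the standard semiclassical calculus, including Egorov's theorem for fixed times and the sharp G\aa rding inequality \cite{Zw}. Replace $\wQ$ by $\chi(\wP)\wQ\chi(\wP)$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $[\min P,0]$. Replace $\wP$ by $g(\wP)$, where $g$ is smooth, nondecreasing, the identity on $(-\infty,1]$, and constant near $+\infty$. This does not change $\Pi$, $H$, or the symbols near $X_c$. Now $\wQ$ is compactly microlocalized, and $K=\wP/\h$ has finitely many distinct eigenvalues.

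The sharp Weyl law \cite{DS} states that the number of eigenvalues of $\wP$ below $c$ is $(2\pi\h)^{-n}\operatorname{vol}\{P\le c\}+O(\h^{1-n})$, uniformly for $c$ near $0$. It gives
\begin{equation}\label{weyl}
N_\h(R)\le C(1+R)\qquad(R\ge0).
\end{equation}

If $u(t)=U(t)\psi$ and $v=(1-\Pi)\wQ u$, then $i\h\,\partial_tu=\wQ u-v$. We take inner products to be linear in the first variable. For two such solutions and any operator $A(t)$,
\begin{equation}\label{heisenberg}
\frac d{dt}\langle Au_1,u_2\rangle=\Big\langle\Big(\partial_tA+\frac i\h[\wQ,A]\Big)u_1,u_2\Big\rangle+\frac i\h\langle Av_1,u_2\rangle-\frac i\h\langle Au_1,v_2\rangle .
\end{equation}

\subsection{Estimates near the boundary}

In this section and the next we assume \eqref{NC}. Fix $T>0$, a compact set $Z$ in the interior of $X_c$, a sequence $\h\to0$, and arbitrary Borel weights $w_\h:Z\to[0,1]$. For families of vectors indexed by $z\in Z$, write
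\[
\langle g,g'\rangle_*=\int_Z\langle g_z,g_z'\rangle\,w_\h(z)\,dz .
\]
Call a family $g_z\in\Ran\Pi$ \emph{$\kappa$-spread} if $\int_Z|\langle g_z,e\rangle|^2dz\le\kappa^2\h^n\|e\|^2$ for every vector $e$. This property is preserved by $U(t)$. It implies, for any operator $B$ independent of $z$, that
\begin{equation}\label{HS}
\|Bg\|_*\le\kappa\,\h^{n/2}\|B\Pi\|_{\HS}.
\end{equation}
The first estimate below is of the kind used for Szeg\H o theorems in \cite{LS}.

\begin{lemma}\label{layer}
Let $g$ be $\kappa$-spread, and let $A=A(z)$ be a family of operators. Then
\[
\|(1-\Pi)Ag\|_*\le C\kappa\,\h^{1/2}\sup_z\big(\|A\|+\|[K,A]\|\big),\qquad
\|e^{YK}g\|_*\le\kappa\,\h^{1/2}\epsilon_\h(Y).
\]
Here $\epsilon_\h(Y)$ does not depend on $g$, and $\epsilon(Y):=\limsup_{\h\to0}\epsilon_\h(Y)$ tends to $0$ as $Y\to+\infty$.
\end{lemma}

\begin{proof}
Write $\Pi=\sum_{j\ge0}\Pi_j$, where $\Pi_0=\one_{[-1,0]}(K)$ and $\Pi_j=\one_{[-2^j,-2^{j-1})}(K)$ for $j\ge1$. By \eqref{weyl} and \eqref{HS}, $\|\Pi_jg\|_*\le C\kappa\h^{1/2}2^{j/2}$. For $j\ge1$ the operator
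\[
(1-\Pi)A\Pi_j=\int_0^\infty e^{-rK}(1-\Pi)[K,A]\,\Pi_je^{rK}\,dr
\]
has norm at most $2^{1-j}\|[K,A]\|$. Summing over $j$ gives the first estimate. The second is \eqref{HS}, with
\[
\epsilon_\h(Y)^2=\h^{n-1}\tr(\Pi e^{2YK})=\int_0^\infty N_\h\Big(\frac R{2Y}\Big)e^{-R}\,dR .
\]
The assertion about $\epsilon(Y)$ follows from \eqref{NC} and \eqref{weyl}.
\end{proof}

We apply the lemma to the families
\[
u_z=U(t)\psi_z,\qquad u'_z=(H-Q(z))u_z,\qquad\text{and put}\quad v_z=(1-\Pi)\wQ u_z .
\]
Both $\psi_z$ and $\h^{-1/2}(\wQ-Q(z))\psi_z$ are, modulo $O(\h^\infty)$, wave packets at $z$ with profiles bounded in the Schwartz class. Their Gram kernels are therefore $O\big((1+\h^{-1/2}\operatorname{dist}(z,z'))^{-N}\big)$ for every $N$. Also $\Pi\psi_z=\psi_z+O(\h^\infty)$ on $Z$. By Schur's test, $u$ is $C$-spread and $u'$ is $C\h^{1/2}$-spread. Uniformly in $t$,
\begin{equation}\label{small}
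(\wQ-Q(z))u=u'+v,\qquad\|u'\|_*+\|v\|_*=O(\h^{1/2}).
\end{equation}

\subsection{The transport equation}

For a symbol $a(x,z)$, quantized in $x$, the functions $t\mapsto\langle\widehat au,u\rangle_*$ are uniformly Lipschitz, by \eqref{heisenberg} and Lemma \ref{layer}. Pass to a subsequence along which $w_\h\to w$ weak-$*$ in $L^\infty(Z)$ and
\[
\langle\widehat a\,u(t),u(t)\rangle_*\longrightarrow\int a\,d\mu_t\qquad\text{for all $a$ and all }t\in[0,T].
\]
The $\mu_t$ are positive measures on $X_c\times Z$, weakly continuous in $t$, with $z$-marginal $w\,dz$. The measure $\mu_0$ is carried by the diagonal. By \eqref{small}, $\mu_t$ is supported where
\[
f(x,z):=Q(x)-Q(z)
\]
vanishes. By \eqref{HS} with $B=\widehat c$, $c\in C_c^\infty(T^*M)$, its $x$-marginal is at most $C\,dx$. As in \cite{ZZ}, this last fact will allow us to discard glancing trajectories.

For real $a(t,x,z)$ with compact support and vanishing near $t=0,T$, identity \eqref{heisenberg} gives
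\begin{equation}\label{nu}
\nu(a):=-\iint(\partial_t+\Xi_Q)a\,d\mu_t\,dt=\lim_{\h\to0}\frac2\h\int\im\langle\widehat au,v\rangle_*\,dt .
\end{equation}
Put $\cB=(0,T)\times\bd\times Z$, and let $\Phi^P$ and $\theta$ act on the middle factor.

\begin{lemma}\label{transport}
One has $\nu=\nu^+-\nu^-$, where $\nu^\pm$ are finite positive measures on $\cB$ carried by $\{x\in\Gamma_\pm\cap\Gamma^0,\ f=0\}$. Let the mass $\mu_0$ start at time $0$, let the mass $\nu^+$ start at its entry times, and move both along $\Phi^Q$ until their first exit. Then $\mu_t$ is the distribution of the mass present at time $t$, and $\nu^-$ is the distribution of the exits before time $T$.
\end{lemma}

\begin{proof}
If $a$ vanishes for $x$ near $\bd$, then $(1-\Pi)\widehat a\Pi=O(\h^\infty)$ and $\nu(a)=0$. So we may replace any $a$ by $a\chi(P/\delta)$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. Letting $\delta\to0$ and using the bound on the $x$-marginal, we obtain
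\[
|\nu(a)|\le C\iint\sup_z|a(t,x,z)|\,d\lambda(x)\,dt .
\]
Thus $\nu$ is a finite signed measure on $\cB$, and the $(t,x)$-marginal of $|\nu|$ is at most $C\,dt\,d\lambda$. It is supported in $\{f=0\}$ because each $\mu_t$ is.

In the variables $(t,x_0,z)$, with $x_0=\Phi^Q_{-t}x$, equation \eqref{nu} says that $\mu_t$ is $\mu_0$ plus the part of $\nu$ accumulated before time $t$. Disintegrate $\mu_0$ and $\nu$ with respect to the $(x_0,z)$-marginal of $\mu_0+|\nu|$. The $x_0$-marginal is absolutely continuous. Hence, for almost every $(x_0,z)$, the orbit of $x_0$ meets $\bd$ only transversally. Along such an orbit the conditional mass is a nonnegative step function of $t$. It jumps only at crossings, and it vanishes while the orbit is outside $X_c$. It therefore jumps up from zero at each entry and back to zero at the next exit. This is the assertion.
\end{proof}

\subsection{A compatibility condition along the leaves}

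The next proposition is the main analytic step. Let
\[
k_Y(s)=\frac1s-\frac s{s^2+Y^2}.
\]

\begin{proposition}\label{compat}
\begin{enumerate}
\item[(a)] $\nu(S)=0$ for every $\Phi^P$-invariant Borel set $S\subset\cB$.
\item[(b)] For every bounded Borel function $b\ge0$ on $\cB$,
\begin{equation}\label{sign}
\liminf_{Y\to\infty}\int_\cB\int_\R k_Y(s)\,(fb)\circ\Phi^P_s\ ds\,d\nu\ \ge\ 0 .
\end{equation}
\end{enumerate}
\end{proposition}

The integral in \eqref{sign} converges absolutely, because $|f\circ\Phi_s^P|\le C|s|$ on the support of $\nu$.

\begin{proof}
For a real test function $a$ and $\im\zeta\ge0$, define
\[
G_\h(\zeta)=\frac2\h\int\big\langle e^{i\zeta K}(1-\Pi)\,\widehat a\,\Pi e^{-i\zeta K}u,\,v\big\rangle_*\,dt .
\]
Since $K\le0$ on the range of $\Pi$ and $K>0$ on its kernel, $G_\h$ is a finite linear combination of exponentials $e^{i\omega\zeta}$ with $\omega>0$. Consequently
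\begin{align}
\im G_\h(iY)&=\frac1\pi\int\frac Y{s^2+Y^2}\,\im G_\h(s)\,ds,\label{poisson}\\
\re G_\h(0)-\re G_\h(iY)&=\frac1\pi\,\mathrm{p.v.}\!\int k_Y(s)\,\im G_\h(s)\,ds .\label{hilbert}
\end{align}

We have three facts about $G_\h$. First, conjugation by $e^{isK}$ preserves $\|A\|$ and $\|[K,A]\|$. Lemma \ref{layer} and \eqref{small} therefore bound $G_\h$ and $G_\h'$ uniformly in $\h$ and in \emph{all} real $s$. Second, for fixed $s$ we have $e^{isK}\widehat ae^{-isK}=\widehat{a\circ\Phi_s^P}+O(\h)$. The error contributes $O(\h^{1/2})$ to $G_\h(s)$, so $\im G_\h(s)\to\nu(a\circ\Phi^P_s)$ by \eqref{nu}. Third, Lemma \ref{layer} gives
\[
\limsup_{\h\to0}|G_\h(iY)|\le C\epsilon(Y)\sup|a| .
\]
By the first two facts we may pass to the limit in the integrals \eqref{poisson} and \eqref{hilbert}, for fixed $Y$.

By \eqref{poisson}, the average of the translates of $\nu$ against the Poisson kernel has total variation at most $C\epsilon(Y)$. This average gives an invariant set $S$ the mass $\nu(S)$. Letting $Y\to\infty$ proves (a).

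For (b), take $a=fb$ with $b\ge0$ a test function. Then $\widehat a=\widehat b\,(\wQ-Q(z))+O(\h)$, and \eqref{small} yields
\[
G_\h(0)=\frac2\h\int\langle\widehat bv,v\rangle_*\,dt+\frac2\h\int\langle(1-\Pi)\widehat bu',v\rangle_*\,dt+O(\h^{1/2}).
\]
The first term is at least $-C\h$, by the sharp G\aa rding inequality. The second is $O(\h^{1/2})$, because $u'$ is $C\h^{1/2}$-spread. Hence $\liminf\re G_\h(0)\ge0$. By \eqref{hilbert}, the double integral in \eqref{sign} is at least $-C\epsilon(Y)\sup b$, with $C$ independent of $b$. As a functional of $b$, that integral is a finite signed measure. We have shown that its negative part has mass at most $C\epsilon(Y)$, and (b) follows for all bounded Borel $b\ge0$.
\end{proof}

\section{An Egorov-type theorem}\label{sec:egorov}

For $W\subset\cB$, let $[W]$ be the union of the $\Phi^P$-orbits that meet $W$. The sets used below are Borel, being images of Borel sets under countable-to-one Borel maps.

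\subsection{A single collision}

\begin{lemma}\label{collision}
Let $W\subset\{x\in\Gamma_-\cap\Gamma^0,\ f=0\}$ be a Borel subset of $\cB$ that meets each orbit at most once. Suppose that $\nu^-([W]\setminus W)=0$. Then $\nu^+|_{[W]}$ is the image of $\nu^-|_W$ under the jump law \eqref{law}.
\end{lemma}

\begin{proof}
We may split $W$ into countably many pieces. Suppose first that no leaf involved is closed. For Borel $W'\subset W$, Proposition \ref{compat}(a) applied to $[W']$ gives
\[
\sum_j\nu^+(\theta^{2j+1}W')=\nu^-(W').
\]
So there are densities $r_j\ge0$ on $W$, with $\sum r_j=1$ almost everywhere, such that $\nu^+(\theta^{2j+1}W')=\int_{W'}r_j\,d\nu^-$.

Take $0\le\phi\in C_c(\R)$. Define $b(\Phi^P_\sigma\xi)=\phi(\sigma)$ for $\xi=(t,x,z)\in W'$, and $b=0$ outside $[W']$. The integral in \eqref{sign} becomes
\[
\int_{W'}\int_\R\phi(\sigma)f_x(\sigma)\Big(\sum_jr_j(\xi)k_Y(\sigma-\beta_j)-k_Y(\sigma)\Big)d\sigma\,d\nu^-(\xi).
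\]
The products $f_x(\sigma)k_Y(\sigma-\beta_j)$ and $f_x(\sigma)k_Y(\sigma)$ are bounded by $\sup|\Xi_PQ|$, so we may let $Y\to\infty$ under the integral. The set $W'$ is arbitrary, and $\phi$ may run through a countable dense family. Hence the hypothesis of Lemma \ref{rigidity}(a) holds for $\nu^-$-almost every $\xi$, and $r_j(\xi)=\p_j(x)$.

Now suppose that the leaves are closed, with bounded minimal periods $\ell=\ell(x)$ and a fixed number $d$ of entry points of the given energy. Define $r_j$ as before for $0\le j<d$. Take $b(\Phi^P_\sigma\xi)=\phi(\sigma/\ell)$, where $\phi\ge0$ is continuous and $1$-periodic. The inner integral is then over one period, with $k_Y$ replaced by
\[
\sum_{k\in\Z}k_Y(\sigma+k\ell)=\frac\pi\ell\Big(\cot\frac{\pi\sigma}\ell-\re\cot\frac{\pi(\sigma+iY)}\ell\Big).
\]
The last term tends to zero uniformly as $Y\to\infty$, and Lemma \ref{rigidity}(b) applies.
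\end{proof}

\subsection{Repeated collisions}

The following statement makes no assumption about recombination.

\begin{proposition}\label{general}
Write $d\mu_T(x,z)=d\mu_T^z(x)\,w(z)\,dz$. For $w\,dz$-almost every $z$, the probability measure $\mu_T^z$ is carried by the endpoints of the broken trajectories of duration $T$ from $z$. It gives mass $\p(\gamma)$ to each endpoint that is reached by only one $\gamma$.
\end{proposition}

\begin{proof}
Let $\cR$ be the set of $(t,x,z)$, $0\le t\le T$, such that some broken trajectory from $z$ is at $x$ at time $t$. We include both ends of each jump, and we discard the null set of $z$ excluded in \S\ref{sec:classical}. The set $\cR$ is a union of \emph{arcs}, by which we mean maximal pieces without jumps. Let $\cR_\pm\subset\cB$ be its sets of entry and exit points, and let $\cR_T$ be its slice at time $T$.

The entry points in $[\cR_-]$ at which $f=0$ are exactly the points of $\cR_+$. By Proposition \ref{compat}(a), $\nu^+(\cR_+)=\nu^-([\cR_-])$. Since $\cR$ carries $\mu_0$, Lemma \ref{transport} gives
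\[
\mu_T(\cR_T)=\int w\,dz+\nu^+(\cR_+)-\nu^-(\cR_-)=\int w\,dz+\nu^-\big([\cR_-]\setminus\cR_-\big).
\]
But the total mass of $\mu_T$ is $\int w\,dz$. Hence $\mu_T$ is carried by $\cR_T$, and $\nu^-([\cR_-]\setminus\cR_-)=0$. Lemma \ref{collision} therefore applies to the set $W$ of those points of $\cR_-$ whose orbit contains no other point of $\cR_-$.

Call an arc \emph{simple} if only one broken trajectory $\gamma$ from $z$ leads to it, and label it by the sequence of indices of the jumps of $\gamma$. The simple arcs with a given label are parametrized by $z$ in a Borel set. We claim that they carry the mass $\p(\gamma)\,w(z)\,dz$. This is clear for the empty label. Consider a simple arc that begins with a jump. The preceding arc is also simple. Its end lies in $W$, since a second point of $\cR_-$ on the same orbit would give a second trajectory leading to our arc. By Lemma \ref{collision}, the jump multiplies the mass by its probability. The claim follows by induction.

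Finally, an interior endpoint is reached by only one trajectory exactly when its arc is simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Egorov}]
We may take $a$ real. Let $D_\h(z)$ be the difference inside the absolute value in \eqref{L1}. It is uniformly bounded, so it suffices to integrate over $Z\cap Z_t$, with $Z$ as above. Choose a sign, put $T=t$, and let $w_\h$ be the indicator of $\{z\in Z\cap Z_t:\pm D_\h(z)>0\}$. Every weak-$*$ limit $w$ vanishes outside $Z_t$. By Proposition \ref{general}, every sequence $\h\to0$ has a subsequence along which
\[
\int w_\h D_\h\,dz\longrightarrow\int a\,d\mu_t-\int w\,T_ta\,dz=0 .
\]
The two signs together give \eqref{L1}.

To prove \eqref{trace}, suppose first that $b$ is supported in the interior of $X_c$ and over one chart. With the coherent states of that chart,
\[
\widehat b=(2\pi\h)^{-n}\int b(z)\langle\,\cdot\,,\psi_z\rangle\psi_z\,dz+O(\h)
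\]
in operator norm. The trace norm of $U(t)^*\widehat aU(t)$ is $O(\h^{-n})$, so \eqref{trace} follows from \eqref{L1}. Symbols $b$ supported outside $X_c$ contribute $O(\h^\infty)$. For any $b$, the Cauchy--Schwarz inequality bounds the upper limit of the modulus of the normalized trace by $C\|b\|_{L^2}$. This makes the part of $b$ near $\bd$ negligible, and a partition of unity finishes the proof.
\end{proof}

\section{Zoll-type domains}\label{sec:zoll}

We now prove Theorem \ref{Zoll}. Lemma \ref{layer} is not available for a single state. We replace it by a commutator identity, in the spirit of Putnam's method \cite{Pu}, based on the Fourier decomposition of operators used in \cite{GO,HU}.

\subsection{A commutator identity}

Let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$, with support in the region where the Zoll hypotheses hold. For a pseudodifferential operator $A$, put
\[
A_k=\frac1{2\pi}\int_0^{2\pi}e^{-iks}\,e^{isK}\chi(\wP)A\chi(\wP)e^{-isK}\,ds,\qquad A_+=\sum_{k\ge1}A_k .
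\]
The integrand is periodic, and $A_k$ raises the eigenvalue of $K$ by $k$. By Egorov's theorem and integration by parts, the $A_k$ are pseudodifferential operators whose seminorms decay rapidly in $k$. Thus $A_+$ is pseudodifferential. If $A=\widehat a$ with $a$ supported close to $\bd$, its symbol is $a_+=\sum_{k\ge1}a_k$, where $a=\sum_k a_k$ and $a_k\circ\Phi^P_s=e^{iks}a_k$. Moreover,
\[
\Pi A_+(1-\Pi)=0,\qquad(1-\Pi)A_+\Pi=(1-\Pi)A\Pi+O(\h^\infty).
\]
Let $A$ depend smoothly on time, with compact support in time. Integrating \eqref{heisenberg} for $A_+$ gives
\begin{equation}\label{putnam}
\frac i\h\int\langle Au_1,v_2\rangle\,dt=\int\Big\langle\Big(\partial_tA_++\frac i\h[\wQ,A_+]+O(\h^\infty)\Big)u_1,u_2\Big\rangle dt=O\big(\|u_1\|\,\|u_2\|\big).
\end{equation}

\subsection{Proof of Theorem \ref{Zoll}}

Put $E=Q(z)$, $f=Q-E$, $u(t)=U(t)\psi_\h$ and $v=(1-\Pi)\wQ u$. The vector $u'=(H-E)u$ is also a solution, and $\|u'\|\to0$. Taking $A=\phi(t)\wQ$ in \eqref{putnam} gives $\int\phi\,\|v\|^2dt=O(\h)$ for $\phi\in C_c^\infty(\R)$.

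Along a subsequence, $\int\langle\widehat au,u\rangle\,dt\to\int a\,d\mu$ for a positive measure $\mu$ on $\R\times X_c$. It is supported in $\{f=0\}$, because $(\wQ-E)u=u'+v$. For symbols supported in the interior, $\langle\widehat au,u\rangle$ is uniformly Lipschitz in time. So we may assume that in the interior the measures converge at every time. The limits have mass at most one, are locally transported by $\Phi^Q$, and equal $\delta_z$ at time $0$. In particular, each interior arc carries a constant mass.

Set $\nu=(\partial_t+\Xi_Q)\mu$. For real $a$ supported close to $\bd$, identities \eqref{heisenberg} and \eqref{putnam} give
\[
\Lambda(a):=\lim_{\h\to0}\frac1\h\int\langle\widehat au,v\rangle\,dt=i\,\nu(a_+),\qquad\nu(a)=2\im\Lambda(a).
\]
Since $a=a_0+a_++\overline{a_+}$, it follows that
\begin{equation}\label{zollKK}
\nu(a_0)=0,\qquad2\re\Lambda(a)=\frac1{2\pi}\,\mathrm{p.v.}\!\int_{-\pi}^\pi\cot\frac s2\ \nu(a\circ\Phi^P_s)\,ds .
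\end{equation}
For $b\ge0$ we have $\re\Lambda(fb)\ge0$. The proof is that of Proposition \ref{compat}(b), except that the term containing $u'$ is now $O(\|u'\|)$ by \eqref{putnam}.

Next we show that $\mu$ has no mass over $\Gamma$. For $B=\widehat b$, the operator
\[
(1-\Pi)BK\Pi=\sum_{k\ge1}B_kK\one_{(-k,0]}(K)+O(\h^\infty)
\]
is uniformly bounded. Since $v\to0$ locally in $L^2(dt)$, we get $\Lambda(Pb)=0$, and so $\nu(Pb)=0$. Replace $b$ by $b\,\chi(P/\delta)$ and let $\delta\to0$. The result is $\int_{\{P=0\}}b\,\Xi_QP\,d\mu=0$ for every $b$, as required.

Suppose that a broken trajectory from $z$ meets a leaf $\mathcal L$ at time $t_0$. Near $\{t_0\}\times\mathcal L$, the support of $\mu$ meets the boundary only over $\Gamma$. In flow boxes for $\partial_t+\Xi_Q$ we see that $\nu$ is a finite measure there. Its atom at an entry point is the mass of the departing arc. Its atom at an exit point is minus the mass of the arriving arc. By \eqref{zollKK}, $\nu(\{t_0\}\times\mathcal L)=0$.

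All the departing arcs belong to broken trajectories from $z$. The total mass on these trajectories therefore cannot decrease at any of the finitely many jump times. It starts at one, so it remains one, and no other arc carries mass. This proves the first assertion.

If only one broken trajectory arrives at $\mathcal L$ at time $t_0$, use $\re\Lambda(fb)\ge0$ and \eqref{zollKK}. Take for $b$ a nonnegative test function multiplied by invariant cutoffs that decrease to the indicator of $\{t_0\}\times\mathcal L$. We obtain the hypothesis of Lemma \ref{rigidity}(b), so the arriving mass is divided according to \eqref{closedlaw}. Induction on the number of jumps, as in Proposition \ref{general}, proves the second assertion. \qed

\section{Applications: quantum ergodicity}\label{sec:QE}

We follow the variance argument of Shnirelman, Zelditch and Colin de Verdi\`ere (see \cite{Zw}, and \cite{JSS} for branching dynamics), with \eqref{trace} in place of the usual Egorov theorem.

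\begin{lemma}\label{invariant}
Let $\Phi^P$ be ergodic on $\bd$, and let $g\in L^2(X_c)$ be fixed by every $T_t$. Then on the union of the chords, $g$ agrees almost everywhere with a function of $Q$.
\end{lemma}

\begin{proof}
For the stationary process $\gamma$, the integral of $|g(\gamma(t))-g(\gamma(0))|^2$ is $2\|g\|^2-2\re\langle T_tg,g\rangle=0$. So $g$ is essentially constant along almost every path. In particular it is essentially constant on almost every chord, and defines a function on $\Gamma$. The jumps from $x\in\Gamma_-$ to $\theta x$ and to $\theta^{-1}x$ both have positive probability, so this function is $\theta$-invariant. For almost every $E$, the map $\theta$ on $\Gamma\cap\{Q=E\}$ is a first return map of an ergodic flow, and is therefore ergodic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{QE}]
Since $n\ge2$, ergodicity implies that the closed leaves are null, so \eqref{NC} holds. Take $a$ real, and choose a real $\chi\in C_c^\infty(I)$ equal to $1$ on $J$. The function $\bar a$ is smooth on $I$. Let $c\in C_c^\infty(T^*M)$ be real and equal to $\chi(Q)(a-\bar a(Q))$ near $X_c$. The chords cover almost all of $X_c\cap Q^{-1}(I)$. By Lemma \ref{invariant}, $c$ is orthogonal in $L^2(X_c)$ to all invariant functions.

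The dyadic argument in Lemma \ref{layer} gives $\|(1-\Pi)\wQ\Pi\|_\HS=O(\h^{(1-n)/2})$. Hence $\|(g(\wQ)-g(H))\Pi\|_\HS=o(\h^{-n/2})$, first for polynomials $g$ and then for continuous $g$. Therefore
\[
\big\|\big(\widehat c-\widehat a\,\chi(H)+(\chi\bar a)(H)\big)\Pi\big\|_\HS=o(\h^{-n/2}),
\]
and it suffices to show that $\h^n\sum_j|\langle\widehat c\varphi_j,\varphi_j\rangle|^2\to0$. For every $T>0$,
\[
\sum_j|\langle\widehat c\varphi_j,\varphi_j\rangle|^2\le\Big\|\frac1T\int_0^TU(t)^*\,\widehat c\,U(t)\,dt\Big\|_\HS^2 .
\]
By \eqref{trace} and dominated convergence, $(2\pi\h)^n$ times the right side tends to
\[
\frac1{T^2}\int_0^T\!\!\int_0^T\langle T_{|t-t'|}c,c\rangle_{L^2(X_c)}\,dt\,dt' .
\]
This tends to zero as $T\to\infty$, by the mean ergodic theorem for contraction semigroups.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Negative}]
The geodesic flow is ergodic by Anosov's theorem, and there are no conjugate points. By Theorem \ref{Generic}(2), a generic $V$ is non-recombining. The flow of $V$ is $(y,\eta)\mapsto(y,\eta-t\,dV(y))$, which leaves $X_c$ whenever $dV(y)\ne0$. Regular values of $V$ are regular for $Q$ on both $X_c$ and $\bd$. Thus Theorem \ref{QE} applies.
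\end{proof}

\section{The numerical experiment of Hern\'andez-Due\~nas and Uribe}\label{sec:example}

In \cite[\S7]{HU} one has $M=\R$, $\h=1/N$, and
\[
P=\tfrac12(y^2+\eta^2)-1,\qquad Q=y^2-\eta^2 .
\]
The operator $\wP$ is of Zoll type. The boundary is a single leaf, on which $Q=2\cos2\phi$ in terms of the polar angle $\phi$. For $0<|E|<2$ there are two chords of energy $E$, one on each branch of the hyperbola $Q=E$.

Seen from an exit point, $d=2$, $\alpha_1=\pi$ and $\beta_1=\beta_0+\pi$. Formula \eqref{closedlaw} gives the probabilities $\cos^2(\beta_0/2)$ and $\sin^2(\beta_0/2)$. In other words, an entry point at angular distance $\vartheta$ from the exit point receives the mass $(1+\cos\vartheta)/2$. The two ends of one chord satisfy $\cos\vartheta=|E|/2$. Theorem \ref{Zoll} now gives the following.

\begin{corollary}
In this example, consider a coherent state centered in the interior of $X_c$, with energy $E\ne0$. Between its first and second collisions with the boundary, its semiclassical measure consists of two point masses at opposite points of the plane. The one on the original branch of the hyperbola has weight $(2+|E|)/4$, and the other has weight $(2-|E|)/4$.
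\end{corollary}

The center used in \cite{HU} is $\sqrt2\,(-0.25,0.6)$, so $E=-0.595$. The first two collisions occur at $t\approx0.249$ and $t\approx1.19$. As $N\to\infty$, the two packets displayed there at $t=0.5$ therefore carry the fractions $0.64875$ and $0.35125$ of the total mass.

\begin{thebibliography}{99}

\bibitem{Cl} D. N. Clark, \emph{One dimensional perturbations of restricted shifts}, J. Analyse Math. 25 (1972), 169--191.

\bibitem{CFL} F. D. Cunden, P. Facchi and M. Ligab\`o, \emph{The semiclassical limit of a quantum Zeno dynamics}, arXiv:2302.02673.

\bibitem{CLS} F. D. Cunden, M. Ligab\`o and M. C. Susca, \emph{Truncated quantum observables and their semiclassical limit}, arXiv:2404.15863.

\bibitem{DS} M. Dimassi and J. Sj\"ostrand, \emph{Spectral Asymptotics in the Semi-Classical Limit}, Cambridge University Press, 1999.

\bibitem{DG} J. J. Duistermaat and V. Guillemin, \emph{The spectrum of positive elliptic operators and periodic bicharacteristics}, Invent. Math. 29 (1975), 39--79.

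\bibitem{GL} P. G\'erard and \'E. Leichtnam, \emph{Ergodic properties of eigenfunctions for the Dirichlet problem}, Duke Math. J. 71 (1993), 559--607.

\bibitem{Gui} V. Guillemin, \emph{Some classical theorems in spectral theory revisited}, in Seminar on Singularities of Solutions of Linear Partial Differential Equations, Ann. of Math. Stud. 91, Princeton, 1979, 219--259.

\bibitem{GO} V. Guillemin and K. Okikiolu, \emph{Spectral asymptotics of Toeplitz operators on Zoll manifolds}, J. Funct. Anal. 146 (1997), 496--516.

\bibitem{HU} G. Hern\'andez-Due\~nas and A. Uribe, \emph{Algebras of semiclassical pseudodifferential operators associated with Zoll-type domains in cotangent bundles}, J. Funct. Anal. 268 (2015), 1755--1807.

\bibitem{JSS} D. Jakobson, Yu. Safarov and A. Strohmaier, \emph{The semiclassical theory of discontinuous systems and ray-splitting billiards}, with an appendix by Y. Colin de Verdi\`ere, Amer. J. Math. 137 (2015), 859--906.

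\bibitem{LS} A. Laptev and Yu. Safarov, \emph{Szeg\H o type limit theorems}, J. Funct. Anal. 138 (1996), 544--559.

\bibitem{Mi} L. Miller, \emph{Refraction of high-frequency waves density by sharp interfaces and semiclassical measures at the boundary}, J. Math. Pures Appl. 79 (2000), 227--269.

\bibitem{PR} V. Petkov and D. Robert, \emph{Asymptotique semi-classique du spectre d'hamiltoniens quantiques et trajectoires classiques p\'eriodiques}, Comm. Partial Differential Equations 10 (1985), 365--390.

\bibitem{Pu} C. R. Putnam, \emph{Commutation Properties of Hilbert Space Operators and Related Topics}, Springer, 1967.

\bibitem{R} J.-M. Raimond, P. Facchi, B. Peaudecerf, S. Pascazio, C. Sayrin, I. Dotsenko et al., \emph{Quantum Zeno dynamics of a field in a cavity}, Phys. Rev. A 86 (2012), 032120; arXiv:1207.6499.

\bibitem{Ro} M. Rosenblum, \emph{A concrete spectral theory for self-adjoint Toeplitz operators}, Amer. J. Math. 87 (1965), 709--718.

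\bibitem{SY1} A. V. Sobolev and D. Yafaev, \emph{On spectral analysis of self-adjoint Toeplitz operators}, arXiv:1906.07075.

\bibitem{SY2} A. V. Sobolev and D. Yafaev, \emph{Multichannel scattering theory for Toeplitz operators with piecewise continuous symbols}, arXiv:1906.09415.

\bibitem{ZZ} S. Zelditch and M. Zworski, \emph{Ergodicity of eigenfunctions for ergodic billiards}, Comm. Math. Phys. 175 (1996), 673--682.

\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis}, Graduate Studies in Mathematics 138, American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
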